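# The wave-optical shadow of a Kerr-de Sitter black hole for scalar, electromagnetic and gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact solutions of Teukolsky's equation in terms of Heun functions give access to wave-optical images of a Kerr-de Sitter black hole. Their agreement with the ray-optical shadow has so far rested on scalar images computed at moderate frequencies. Here the agreement is proved for fields of spin 0, 1 and 2, for all subextremal parameters and for off-axis observers at finite distance. Inside the shadow, the image of arbitrary exterior sources is suppressed faster than any power of the frequency. For an incoherent sky, the intensity across the shadow boundary is derived for each helicity. The two profiles are displaced against each other, so that the rim is circularly polarized, to a degree that is independent of the frequency at leading order. A lens matched to the critical rays resolves the intrinsic edge, which is given by a closed formula containing barrier tunneling and interference between windings around the photon region. The construction also explains why wave-optical images appear in the coordinates of a zero-angular-momentum observer.

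## I. Introduction

The images of M87* and Sgr A* [1] have made the black hole shadow an object of observation. Its theory is largely ray-optical: the boundary is traced by null geodesics that approach spherical photon orbits [2–4]. A telescope, however, records a wave.

Wave-optical imaging of black holes was developed by Kanai and Nambu [5], and Nambu and Noda [6] treated the Schwarzschild case in the eikonal approximation. With a cosmological constant, the separated Teukolsky equations are of Heun type [7], which permits an exact formulation of scattering [8] and of imaging with Hawking radiation [9].

On this basis, Willenborg, Philipp and Lämmerzahl [10] constructed exact scalar images in the Kerr-de Sitter (KdS) spacetime. Superposing 101 point sources at $M\omega=15$, they found a dark region that visually matches the ray-optical shadow. They left open the high-frequency limit, the extension to spins 1 and 2, and the reason why their images belong to a zero-angular-momentum observer (ZAMO). Later computations cover a NUT charge [11], orbiting electric dipoles [12] and lensed gravitational waves [13].

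A second line of work corrects the rays. Frolov and Shoom [14] anticipated a helicity-dependent shadow, and Almeida [15] studied it for slow rotation. Oancea [16] obtained the corrected boundary analytically from the spin Hall equations, in a class of spacetimes that includes KdS. On the wave side, helicity-dependent absorption was computed in Ref. [17], and Lima and Belchior [18] derived the mean capture area to first order in the spin.

These results give a curve or an area, but no intensity distribution. Moreover, rays are least reliable at the shadow boundary, where tunneling occurs at the same order $1/\omega$ as the helicity correction. To our knowledge, neither the geodesic nor the corrected boundary has been derived from the exact wave image of a rotating black hole. This paper gives such a derivation and determines the structure of the edge beyond ray theory.

Section II collects the ray geometry, and Sec. III introduces the Teukolsky equations. Their solutions are analyzed in Sec. IV. Section V defines the image and proves the four main theorems. Two estimates for the radial equation are deferred to the appendices.

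## II. Kerr-de Sitter spacetime and its ray-optical shadow

In Boyer-Lindquist coordinates the metric is

$$
ds^2=\frac{\Delta_r}{\Xi^2\Sigma}(dt-a\sin^2\theta\,d\phi)^2-\frac{\Delta_\theta\sin^2\theta}{\Xi^2\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2-\frac{\Sigma}{\Delta_r}dr^2-\frac{\Sigma}{\Delta_\theta}d\theta^2 ,
$$

with $\Sigma=r^2+a^2\cos^2\theta$, $\alpha=\Lambda a^2/3$, $\Xi=1+\alpha$ and

$$
\Delta_r=(r^2+a^2)(1-\Lambda r^2/3)-2Mr,\qquad \Delta_\theta=1+\alpha\cos^2\theta .
$$

We assume $M>0$ and $\Lambda\ge0$. The exterior lies between a nondegenerate event horizon $r_+$ and the cosmological horizon $r_c$, with $r_c=\infty$ if $\Lambda=0$.

A null ray of unit energy has constants of motion $\xi=p_\phi$ and $\kappa$, with

$$
\Delta_\theta p_\theta^2+U=\kappa,\qquad \Delta_rp_r^2=Q:=w^2-\kappa, \tag{1}
$$

$$
U=\frac{\Xi^2(\xi-a\sin^2\theta)^2}{\Delta_\theta\sin^2\theta},\qquad w=\frac{P}{\sqrt{\Delta_r}},\qquad P=\Xi(r^2+a^2-a\xi).
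$$

If $P(r_+)>0$, then $w$ has exactly one critical point $r_p(\xi)$ in the exterior, and it is a nondegenerate minimum (cf. [19]). Indeed, for $\kappa>0$ the quartic $\mathcal R=P^2-\kappa\Delta_r$ is positive at both ends of the exterior, and its roots sum to zero. It therefore has at most two roots there, counted with multiplicity. A critical point of $w$ is a double root, and hence the only point on its level set. Since $w\to+\infty$ at both ends, the claim follows.

Put $\kappa_c(\xi)=w(r_p)^2$ and

$$
E=\kappa-\kappa_c(\xi),\qquad \Gamma=\sqrt{2\,\partial_r^2\mathcal R}\,\Big|_{r=r_p,\ \kappa=\kappa_c}. \tag{2}
$$

Here $\Gamma/2$ is the Lyapunov exponent of the photon orbit in Mino time. With $\Delta_r'=d\Delta_r/dr$, the condition $\partial_rw=0$ gives, at $r=r_p$,

$$
a\xi=r^2+a^2-\frac{4r\Delta_r}{\Delta_r'},\qquad \kappa_c':=\frac{d\kappa_c}{d\xi}=-\frac{8a\Xi^2r}{\Delta_r'} . \tag{3}
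$$

The observer is located at $(r_O,\theta_O,\phi_O)$ with $0<\theta_O<\pi$. A *pixel* is the pair $k=(k_\theta,k_\phi)=(p_\theta,p_\phi)$ of an outgoing ray at this point. It determines $(\xi,\kappa)$ through Eq. (1). The field of view is

$$
\mathcal D=\{(\xi,\kappa):\ P(r_+)>0,\ \ r_p(\xi)<r_O,\ \ Q(r_O)>0\}.
$$

The first condition removes the superradiant rays, which do not belong to the shadow. The second places the observer outside the photon orbit. All pixels below are taken in $\mathcal D$.

The ray-optical shadow is the set $E(k)<0$. We call a boundary pixel *regular* if $k_\theta k_\phi\ne0$. This excludes only the points at which the boundary meets the axes of the image.

**Lemma 1.** For a regular boundary pixel, $\{\theta:U<\kappa\}$ is a single interval $(\theta_-,\pi-\theta_-)$ with $\theta_->0$, bounded by simple turning points.

*Proof.* With $X=\cos^2\theta$,

$$
\Delta_\theta\sin^2\theta\,(\kappa-U)=c_0+c_1X-a^2(\Xi^2+\kappa\Lambda/3)X^2 ,
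$$

where $c_1=2\Xi^2a(a-\xi)-\kappa(1-\alpha)$ is also the coefficient of $r^2$ in $\mathcal R$. The condition

$$
\partial_r\mathcal R(r_p)=4(\Xi^2+\kappa\Lambda/3)r_p^3+2c_1r_p+2M\kappa=0
$$

forces $c_1<0$. The polynomial in $X$ therefore has negative slope for $X\ge0$. It is positive at the observer and equals $-\Xi^2\xi^2<0$ at $X=1$. ∎

## III. KdS Teukolsky equations

Let $j\in\{0,1,2\}$ be the spin of the field and $\eta=\pm j$. We write $\Psi_{+j}$ for Teukolsky's master function of spin weight $-j$ [20], and $\Psi_{-j}$ for its complex conjugate. In both cases we take the component proportional to $e^{-i\omega t}$ with $\omega>0$.

Lengths are measured in units of $M$, and $h=1/\omega$. All asymptotic statements refer to $h\to0$. The symbol $O(h^\infty)$ denotes a quantity smaller than every power of $h$.

With $y=\int_{r_+}^r dr/\sqrt{\Delta_r}$, a field that is ingoing at the event horizon has, at radii below its sources, the expansion

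$$
\Psi_\eta=e^{-i\omega t}\Delta_r^{(2j-1)/4}\sum_{l,m}c^\eta_{lm}\,u_{lm}(y)\,Z^\eta_{lm},\qquad Z^\eta_{lm}=S^\eta_{lm}(\theta)\frac{e^{im\phi}}{\sqrt{2\pi}} . \tag{4}
$$

Each mode is labeled by $\xi=hm$ and $\kappa=h^2\lambda_{lm}$, where $\lambda_{lm}$ is the separation constant in the equations of Ref. [10]. The angular equation [7,10] becomes

$$
\Big[-\frac{h^2}{\sin\theta}\partial_\theta\sin\theta\,\Delta_\theta\,\partial_\theta+U+h\eta U_1+h^2U_2\Big]S=\kappa S, \tag{5}
$$

$$
U_1=-\cos\theta\Big[\partial_\xi U+\frac{4\Xi(a\Xi-\alpha\xi)}{\Delta_\theta}\Big],\qquad U_2=\frac{\Xi^2j^2\cot^2\theta}{\Delta_\theta}+2\alpha\cos^2\theta .
$$

The radial equation becomes

$$
h^2\partial_y^2u+\big(Q-2ijh\,\partial_yw+h^2q\big)u=0, \tag{6}
$$

$$
q=-\tfrac23\Lambda(1-j)(1-2j)r^2-j(1-\alpha)-\Delta_r^{(2j-1)/4}\,\partial_y^2\Delta_r^{(1-2j)/4}.
$$

The regular solutions of Eq. (5) and the In-solution of Eq. (6) are the Heun solutions of Refs. [7,8,10]. All results below concern these exact functions. For real $\omega$ the angular problem is self-adjoint, and the $Z^\eta_{lm}$ form an orthonormal basis of $L^2(S^2)$.

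Only the modes $m=\eta$ are nonzero on the northern axis, which identifies $\eta$ with the helicity of outgoing radiation. Since $U_1$ is odd about the equator, we may take

$$
S^{-\eta}_{lm}(\theta)=S^{\eta}_{lm}(\pi-\theta). \tag{7}
$$

The two helicities thus have exactly the same eigenvalues and the same radial functions. This will allow us to compute the difference of their images more accurately than either image.

## IV. Solving the separated equations at high frequency

### A. Angular solution

Define

$$
p=\sqrt{\frac{\kappa-U}{\Delta_\theta}},\qquad J=\int_{\theta_-}^{\pi-\theta_-}p\,d\theta,\qquad T=2\,\partial_\kappa J=\int_{\theta_-}^{\pi-\theta_-}\frac{d\theta}{\Delta_\theta\,p}.
$$

**Lemma 2.** The constants of a regular boundary pixel have a neighborhood $\mathcal N$ in which the following holds uniformly. For each $m$, the eigenvalues correspond one-to-one to integers $n$ through

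$$
J(\xi,\kappa)=\pi h\,(n+\tfrac12)+o(h). \tag{8}
$$

For every $N$, on compact intervals inside the well,

$$
S^\eta_{lm}=\frac{C_{lm}}{\sqrt{\sin\theta\,\Delta_\theta\,p^\eta}}\cos\Big(\frac1h\int_{\theta_O}^\theta p^\eta d\theta'+\text{const}\Big)+O(h^N), \tag{9}
$$

$$
p^\eta=p-\frac{h\eta U_1}{2\Delta_\theta\,p}+O(h^2).
$$

The expansion of $p^\eta$ may be differentiated in $\theta$. The constant $C_{lm}$ is exactly the same for $\eta=\pm j$, and $C_{lm}^2=2/T+o(1)$.

*Proof.* In the variable $\int d\theta/\sqrt{\Delta_\theta}$, the function $(\sin\theta\sqrt{\Delta_\theta})^{1/2}S$ solves a Schrödinger equation with potential $U+h\eta U_1+O(h^2/\sin^2\theta)$. By Lemma 1 this is a single well.

The regular solution vanishes at each pole. By convexity, its modulus grows from there up to the turning point, so it is the recessive solution. The Airy connection formulas for a single well [21,22], whose error bounds are uniform in smooth parameters, then give the Bohr-Sommerfeld rule and the normalization. Monotonicity of the Prüfer angle in $\kappa$ gives exactly one eigenvalue for each $n$. The term $U_1$ drops out of Eq. (8) because it is odd.

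On a compact interval symmetric about the equator, the WKB iteration of Appendix A produces a real momentum $p^\eta$ and Eq. (9) to any order. Reflecting the formula for $\eta$ by means of Eq. (7) gives the formula for $-\eta$ with the same $C_{lm}$. ∎

### B. Radial solution

Where $Q>0$, the outgoing and ingoing parts of a solution are

$$
u^\pm=\tfrac12\big(u\mp ih\,\partial_yu/\sqrt Q\big).
$$

For $\kappa>0$ we also define $\beta(y)$ by $w=\sqrt\kappa\cosh\beta$.

**Lemma 3.** The In-solution has the following properties, locally uniformly in $(\xi,\kappa)\in\mathcal D$.

(a) If $Q>0$ on $(0,y_1]$, then on compact subintervals, for every $N$,

$$
u=\text{const}\cdot e^{-\frac ih\int\sqrt Q\,dy}\,\big(g_N(y;h)+O(h^N)\big).
$$

The amplitude $g_N$ is bounded away from zero and is bounded with all its derivatives.

(b) If $\kappa>0$, then at the observer $u^-\ne0$ and

$$
\frac{|u^+|^2}{|u^-|^2}=e^{4j\beta}F(E/h)+o(1),\qquad F(\varepsilon)=\frac1{1+e^{-2\pi\varepsilon/\Gamma}} . \tag{10}
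$$

For real potentials, $F$ is Kemble's barrier formula [23], which was applied to black holes in Ref. [24]. We need it for the complex potential of Eq. (6), and uniformly across the barrier top.

*Proof.* Part (a) is shown in Appendix A. For (b), we remove the imaginary term by displacing the radial contour into the complex plane. Let

$$
g=\frac{j\beta}{\sqrt Q}=\frac{j\beta}{\sqrt\kappa\,\sinh\beta}.
$$

The ratio $\beta/\sinh\beta$ is an analytic function of $\cosh\beta$ for $\cosh\beta>-1$. Since $w>0$, the function $g$ is real analytic, including at the turning points and inside the barrier. Differentiating $g\sqrt Q=j\beta$ gives

$$
2Q\,\partial_yg+g\,\partial_yQ=2j\,\partial_yw. \tag{11}
$$

Choose $y_1>0$ so small that (a) applies. On $[y_1,y_O]$ set

$$
v(y)=(1+ih\,\partial_yg)^{-1/2}\,u(y+ihg),
$$

which is defined because the coefficients of Eq. (6) are analytic. Under this Liouville transformation, the term of order $h$ in the potential is $ih(2Q\,\partial_yg+g\,\partial_yQ-2j\,\partial_yw)$. It vanishes by Eq. (11), so

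$$
h^2\partial_y^2v+(Q+h^2\tilde q)v=0, \tag{12}
$$

with $\tilde q$ bounded.

Within a complex distance $O(h)$ of a point where $Q>0$, the solution $u$ is a sum of two plane waves up to relative order $h$. Hence, at $y_1$ and at $y_O$,

$$
v^\pm=e^{\mp j\beta}u^\pm+O(h)(|u^+|+|u^-|).
$$

By (a), $v^+/v^-=O(h)$ at $y_1$. Appendix B shows that then $|v^+/v^-|^2=F(E/h)+o(1)$ at $y_O$, which gives Eq. (10). ∎

## V. Wave-optical imaging of the shadow

### A. The telescope

As in Refs. [5,10], the image is the squared modulus of a Fourier transform over the aperture. Such a transform cannot tell waves arriving from the front from waves arriving from behind. We therefore first close the back of the telescope with the filter

$$
\Pi u=\frac1h\int\chi(y)\,\sigma\Big(\frac{y_O-y}{h}\Big)u(y)\,dy .
$$

The smooth cutoff $\chi$ equals 1 near $y_O$. It is supported in a short interval $Y$ on which $Q>0$ for the pixels considered, and all sources lie beyond $Y$. The transform $\hat\sigma(\varpi)=\int\sigma(z)e^{-i\varpi z}dz$ is smooth and compactly supported in $\varpi>0$. It equals 1 near the values $\sqrt{Q(y_O)}$ of these pixels.

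With $\|\cdot\|_Y$ the $L^2$ norm on $Y$, the filter has three properties:

- **(F1)** $|\Pi u|\le Ch^{-1/2}\|u\|_Y$ for every $u$, by the Cauchy-Schwarz inequality.
- **(F2)** $\Pi u=O(h^\infty)\|u\|_Y$ for a wave of the form in Lemma 3(a). After expressing $\sigma$ through $\hat\sigma$, the phase has $y$-derivative $-(\varpi+\sqrt Q)/h\neq0$, so one may integrate by parts repeatedly.
- **(F3)** $\Pi u=u^++O(h)(|u^+|+|u^-|)$ for modes near the pixels considered, with $u^\pm$ evaluated at $y_O$. Indeed, $u(y_O-hz)=u^+e^{-i\sqrt Qz}+u^-e^{i\sqrt Qz}$ up to a relative error $O(h(1+z^2))$.

The field on the lens is $\Phi_\eta=\sum c^\eta_{lm}(\Pi u_{lm})Z^\eta_{lm}$. With $x=(\theta-\theta_O,\phi-\phi_O)$, the amplitude in pixel $k$ is the $L^2(S^2)$ product $\langle W_k,\Phi_\eta\rangle$, where

$$
W_k=\frac{A(x/d)}{d\sqrt{\sin\theta}}\;e^{i\omega k\cdot x+i\eta f(x)} . \tag{13}
$$

The window $A\ge0$ is smooth and compactly supported, with $\int A^2=1$. The angular aperture is $d=h^\gamma$ with $0<\gamma<1$. Thus the parallax $d$ and the resolution $\delta=h/d$ both tend to zero.

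The smooth real function $f$ describes the orientation of the polarization analyzer across the aperture, and we write $\nu=\nabla f(0)$. The *standard analyzer* is parallel on the round sphere, $\nu=(0,\cos\theta_O)$. For a distant observer in Kerr spacetime, this is an analyzer with fixed axes.

### B. Notes on the construction

Each pixel responds only to the modes that carry its own constants of motion.

**Lemma 4.** For any neighborhood $\mathcal N$ of $(\xi(k),\kappa(k))$, the modes outside $\mathcal N$ contribute $O(h^\infty)$ to the sum $\sum|\langle W_k,Z^\eta_{lm}\rangle|^2=1$.

*Proof.* Let $\hat\xi=-ih\partial_\phi$, and let $\hat\kappa$ be the operator in Eq. (5) with $\xi$ replaced by $\hat\xi$. Conjugate $\hat\xi-\xi(k)$ and $\hat\kappa-\kappa(k)$ by $e^{i\omega k\cdot x}$ and pass to the variable $x/d$. By Eq. (1), each becomes $d+\delta$ times a differential operator whose coefficients are bounded with all derivatives on the window. Therefore, for every $N$,

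$$
\|(\hat\xi-\xi(k))^NW_k\|+\|(\hat\kappa-\kappa(k))^NW_k\|\le C_N(d+\delta)^N .
$$

The $Z^\eta_{lm}$ are joint eigenfunctions of the two operators, so Chebyshev's inequality gives the claim. ∎

The size of the field on the shell through the observer is measured by $\|\Psi_\eta\|^2=\sum|c^\eta_{lm}|^2\|u_{lm}\|_Y^2$.

The bright part of an image depends on the illumination. By an *incoherent unpolarized sky* we mean an ensemble of fields (4), with average $\mathbb E$, that satisfies three conditions:

- **(S1)** Different modes are uncorrelated, and $\mathbb E|c^\eta_{lm}|^2$ does not depend on $\eta$.
- **(S2)** The incident power satisfies $\mathbb E|c^\eta_{lm}|^2\,|u^-_{lm}(y_O)|^2=b(\xi,\kappa)+o(1)$, locally uniformly on $\mathcal D$, with $b$ continuous.
- **(S3)** $\mathbb E\|\Psi_\eta\|^2$ grows at most like a power of $\omega$.

Uncorrelated modes arise, by orthonormality, from incoherent point sources spread uniformly over a sphere. They also describe thermal radiation, as in Ref. [9]. Condition (S2) says that the incident radiation has no edge of its own.

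The image of such a sky is exactly

$$
I_\eta(k)=\mathbb E|\langle W_k,\Phi_\eta\rangle|^2=\sum_{l,m}I_{lm}\,|\langle W_k,Z^\eta_{lm}\rangle|^2,\qquad I_{lm}=\mathbb E|c^\eta_{lm}|^2\,|\Pi u_{lm}|^2. \tag{14}
$$

The weights $I_{lm}$ do not depend on $\eta$. By (F1) and (S3) they are polynomially bounded, so Lemma 4 restricts the sum to $\mathcal N$ up to $O(h^\infty)$. For $\kappa>0$, Eq. (10) and (F3) give

$$
I_{lm}=B\,F(E/h)+o(1),\qquad B:=b\,e^{4j\beta(y_O)} . \tag{15}
$$

Here $B$ is the brightness that ray optics assigns to a totally reflected ray.

### C. The shadow

**Theorem 1.** Let $E(k)<0$. For every field (4), whatever its sources, and every $N$,

$$
|\langle W_k,\Phi_\eta\rangle|\le C_N\,\omega^{-N}\|\Psi_\eta\| .
$$

The constant $C_N$ is independent of the field and locally uniform in $k$.

*Proof.* Choose $\mathcal N$ with compact closure in $\mathcal D\cap\{E<0\}$. For modes in $\mathcal N$, we have $Q>0$ throughout the exterior, so Lemma 3(a) and (F2) give $\Pi u_{lm}=O(h^\infty)\|u_{lm}\|_Y$. For the other modes, use (F1) and Lemma 4. The Cauchy-Schwarz inequality then bounds both partial sums by $O(h^\infty)\|\Psi_\eta\|$. ∎

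The theorem includes the coherent superpositions of Ref. [10]. It also holds for a fixed aperture, provided $k$ lies inside the shadow as seen from every point of it. To see this, split the window smoothly into $O(h^{-1})$ windows of size $h^{1/2}$.

**Theorem 2.** For an incoherent unpolarized sky, $I_\eta(k)=O(\omega^{-\infty})$ if $E(k)<0$, and $I_\eta(k)\to B(k)$ if $E(k)>0$.

*Proof.* The first statement follows from Theorem 1 and (S3). For the second, Eq. (15) shows that $I_{lm}$ is arbitrarily close to $B(k)$ on a sufficiently small $\mathcal N$, once $h$ is small. Now apply Lemma 4 to Eq. (14). ∎

Wherever the sky is lit, the wave-optical shadow therefore converges to the ray-optical one.

### D. The edge and its polarization

Let $k_0$ be a regular boundary pixel and $\mathbf n=\nabla E/|\nabla E|$ the outward normal in the $k$-plane. The point-spread and edge-spread functions of the window are

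$$
\mathcal P(z)=\Big|\frac1{2\pi}\int A(X)e^{-iz\cdot X}d^2X\Big|^2,\qquad H(\tau)=\int_{\mathbf n\cdot z<\tau}\mathcal P(z)\,d^2z .
$$

At $k_0$ define $D=U_1(\theta_O)+\nu\cdot\nabla E$. For the standard analyzer, Eq. (3) gives

$$
D=4\Xi\cos\theta_O\left[\frac{2a\Xi\,r_p}{\Delta_r'(r_p)}-\frac{a\Xi-\alpha\xi}{\Delta_\theta(\theta_O)}\right],\qquad D\big|_{\Lambda=0}=\frac{4aM\cos\theta_O}{r_p-M}. \tag{16}
$$

**Theorem 3.** Consider an incoherent unpolarized sky in the Fraunhofer regime $\tfrac12<\gamma<1$. For $k=k_0+\delta z$, uniformly for bounded $z$,

$$
I_\eta(k)=B\,H(\mathbf n\cdot z)+o(1), \tag{17}
$$

$$
I_{+j}(k)-I_{-j}(k)=2jd\,B\,\frac{D}{|\nabla E|}\,H'(\mathbf n\cdot z)+o(d), \tag{18}
$$

where $B=B(k_0)$.

*Proof.* By equatorial reflection it suffices to treat $k_\theta>0$. To a mode in $\mathcal N$ assign the pixel $(p(\theta_O),\xi)=k_0+\delta z_{lm}$, which has the same constants $(\xi,\kappa)$.

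By Eq. (8), the modes have spacing $h$ in $\xi$ and $(2\pi h/T)(1+o(1))$ in $\kappa$. At fixed $\xi$ we have $\partial\kappa/\partial k_\theta=2\Delta_\theta p$. The points $z_{lm}$ therefore form a grid of mesh $O(d)$, with asymptotic cell area

$$
\Omega_{lm}=\frac{\pi d^2}{T\Delta_\theta\,p}\Big|_{\theta_O}.
$$

Insert Eq. (9) into the overlap and set $X=x/d$. The half of the cosine with momentum $-p$ has a phase gradient of order $1/\delta$ and contributes $O(h^\infty)$. The other half gives

$$
|\langle W_k,Z^\eta_{lm}\rangle|=\frac{C_{lm}\,d}{2\sqrt{2\pi}}\left|\int A_{lm}(X)\big[1+i\eta d\,\mathbf v\cdot X+O(d^2+h)\big]e^{-i(z-z_{lm})\cdot X}d^2X\right|+O(h^N),
$$

where

$$
\mathbf v=\Big(-\frac{U_1}{2\Delta_\theta p},\,0\Big)_{\theta_O}-\nu,\qquad A_{lm}=\frac{A}{\sqrt{\Delta_\theta p}}\exp\Big(\frac ih\int_{\theta_O}^\theta\big(p-p(\theta_O)\big)d\theta'\Big).
$$

Neither $C_{lm}$ nor $A_{lm}$ depends on $\eta$. The exponent in $A_{lm}$ is $O(d^2/h)=o(1)$, and $d^2+h=o(d)$. These bounds hold with all $X$-derivatives, so every term decays rapidly in $|z-z_{lm}|$. Writing $\varrho=(1+|z-z_{lm}|)^{-3}$, we obtain, up to $O(h^N)$,

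$$
|\langle W_k,Z^\eta_{lm}\rangle|^2=\Omega_{lm}\big[\mathcal P(z-z_{lm})+o(1)\varrho\big],
$$

$$
|\langle W_k,Z^{+j}_{lm}\rangle|^2-|\langle W_k,Z^{-j}_{lm}\rangle|^2=\Omega_{lm}\big[-2jd\,\mathbf v\cdot\nabla\mathcal P(z-z_{lm})+o(d)\varrho\big].
$$

In each overlap, $W_k$ carries the helicity of the mode.

Both expressions are summed against the same bounded weights $I_{lm}$. For bounded $z_{lm}$ we have $E/h=(|\nabla E|\,\mathbf n\cdot z_{lm}+o(1))/d$. By Eq. (15), the weights tend to $B$ on compact subsets of the half-plane $\mathbf n\cdot z_{lm}>0$, and to zero on compact subsets of the opposite half-plane.

The sums are thus Riemann sums with the integrable majorant $\varrho$. The first converges to $BH(\mathbf n\cdot z)$. The second, divided by $d$, converges to $-2jB\,(\mathbf v\cdot\mathbf n)H'(\mathbf n\cdot z)$. Finally, $\partial E/\partial k_\theta=2\Delta_\theta p$ gives $\mathbf v\cdot\nabla E=-D$. ∎

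Suppose now that $B>0$. Since $A\ge0$, we have $H(0)=\tfrac12$ and $H'(0)>0$. On the geodesic boundary, the degree of circular polarization is therefore

$$
\frac{I_{+j}-I_{-j}}{I_{+j}+I_{-j}}=\frac{2jH'(0)D}{|\nabla E|}\,d+o(d). \tag{19}
$$

The leading term is proportional to the angular aperture and contains no factor of $\omega$. It is minute for a terrestrial telescope, but raising the frequency does not remove it.

The theorem also yields a displacement. A $z$-derivative of $W_k$ only multiplies the window by $iX$, so the same proof shows that Eq. (17) may be differentiated. Each helicity then has a unique nearby half-brightness point $k_\eta$ on the normal through $k_0$, at which $I_\eta=B/2$. The mean value theorem and Eq. (18) give

$$
k_{+j}-k_{-j}=-\frac{2jD}{\omega|\nabla E|}\,\mathbf n+o(1/\omega), \tag{20}
$$

independently of the window.

Equation (20) is the wave-optical counterpart of the splitting predicted from spin Hall rays in Ref. [16]. As a check, take $\Lambda=0$ and $j=1$ to first order in $a$. Then $D=2a\cos\theta_O$, and the areas enclosed by the two displaced curves in the impact-parameter plane differ by $-4\pi a\cos\theta_O/\omega$. This agrees with the difference of mean capture areas in Ref. [18].

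Changing the analyzer $\nu$ translates the two boundaries rigidly against each other. If $a\cos\theta_O\ne0$, no such change removes the splitting. Suppose that $D$ vanished along the boundary. Its part odd in $k_\theta$ would give $\nu_\theta=0$. The remainder is a linear combination of $1$, $\xi(r_p)$ and $r_p/\Delta_r'(r_p)$, in which the last coefficient is $8a\Xi^2\nu_\phi$.

These three functions are linearly independent. By Eq. (3), this amounts to the independence of $\Delta_r'$, $r^2\Delta_r'-4r\Delta_r$ and $r$. Only the first has a constant term, $-2M$, and only the second has a quadratic term, $6Mr^2$. Hence $\nu_\phi=0$, and $U_1(\theta_O)$ vanishes for all $\xi$. This contradicts $U_1=-4a\Xi\cos\theta_O$ at $\xi=a\sin^2\theta_O$.

### E. The intrinsic edge

The width of the edge in Eq. (17) is set by the instrument. The black hole's own width, of order $\Gamma/\omega$ in $E$, requires an aperture of fixed size, whose parallax must then be compensated. We use a lens all of whose rays have the constants $(\xi_0,\kappa_0)$ of a regular boundary pixel with $k_\theta>0$.

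In this subsection, all ray quantities are evaluated at $(\xi_0,\kappa_0)$. Introduce on the aperture the coordinates

$$
s=\int_{\theta_O}^\theta\frac{d\theta'}{2\Delta_\theta p},\qquad \psi=\phi-\int_0^s(\partial_\xi U-\kappa_c')\,ds' .
$$

The spherical photon orbits project to the lines $\psi=\text{const}$. Their polar period in $s$ is $T$, and their azimuthal advance per period is $\Theta=-2\partial_\xi J-\kappa_c'T$.

Let $A$ be a fixed smooth window with $\int A^2d\theta\,d\phi=1$. Its support lies inside the well and in a $\phi$-interval shorter than $2\pi$. The matched pattern is

$$
W_\tau=\frac{A}{\sqrt{\sin\theta}}\exp\Big(i\omega\Big[\xi_0\phi+\int_{\theta_O}^\theta p\,d\theta'\Big]+i\tau s+i\eta f\Big).
$$

The term $\tau s$ shifts $\kappa$ by $\tau/\omega$, so $\tau=\omega E$ scans across the edge. Define

$$
G_\eta=\sqrt{2\Delta_\theta p}\;A\,e^{i\eta(f+\int_0^sU_1ds')},\qquad \hat G_\eta(\varepsilon,\mu)=\int G_\eta\,e^{-i(\varepsilon s+\mu\psi)}ds\,d\psi .
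$$

**Theorem 4.** For an incoherent unpolarized sky and bounded $\tau$, the intensity $I_\eta(\tau)=\mathbb E|\langle W_\tau,\Phi_\eta\rangle|^2$ is

$$
I_\eta(\tau)=\frac{B}{2\pi T}\sum_{n,m\in\mathbb Z}\frac{|\hat G_\eta(\varepsilon_{nm}-\tau,\mu_m)|^2}{1+e^{-2\pi\varepsilon_{nm}/\Gamma}}+o(1), \tag{21}
$$

where

$$
\mu_m=m-\omega\xi_0,\qquad \varepsilon_{nm}=\frac{2\pi(n+\frac12)-2\omega J+\mu_m\Theta}{T}.
$$

*Proof.* Write the constants of a mode as $(\xi_0+h\mu,\ \kappa_0+h\zeta)$. The leading phase of $W_\tau$ solves the angular equation in (1) exactly. Hence every power of $(\hat\xi-\xi_0)/h$ and $(\hat\kappa-\kappa_0)/h$ maps $W_\tau$ to a function of bounded norm. As in Lemma 4, the modes outside $\mathcal N$ contribute $O(h^\infty)$, and those in $\mathcal N$ with $|\mu|+|\zeta|>L$ contribute $O(L^{-2})$.

A bounded number of modes remains. For these, expanding Eq. (8) gives

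$$
E/h=\zeta-\kappa_c'\mu+o(1)=\varepsilon_{nm}+o(1).
$$

In the overlap, the half of Eq. (9) with momentum $-p$ is again negligible. The phase of the other half relative to $W_\tau$ is, up to a constant and $o(1)$,

$$
\mu\phi+\int_0^s(\zeta-\mu\,\partial_\xi U-\eta U_1)\,ds'-\tau s-\eta f=\mu\psi+(\varepsilon_{nm}-\tau)s-\eta\Big(f+\int_0^sU_1ds'\Big).
$$

Using $d\theta\,d\phi=2\Delta_\theta p\,ds\,d\psi$ and $C_{lm}^2\to2/T$, the squared overlap is $|\hat G_\eta(\varepsilon_{nm}-\tau,\mu)|^2/(2\pi T)+o(1)$. Insert this and Eq. (15) into the mode sum. Since $\hat G_\eta$ decays rapidly, we may let $L\to\infty$ after $h\to0$. ∎

The sum can be rewritten in terms of photon orbits. The exponentials $e^{i(\varepsilon_{nm}s+\mu_m\psi)}$ are an orthogonal basis for the functions satisfying

$$
g(s+T,\psi-\Theta)=-e^{-2i\omega J}g(s,\psi),\qquad g(s,\psi+2\pi)=e^{-2\pi i\omega\xi_0}g(s,\psi).
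$$

The function $e^{i\tau s}G_\eta$ is supported in one period cell. Extend it by these rules, and apply Parseval's identity to its product with its translate in $s$. Together with

$$
F(\varepsilon)=\frac12+\frac{\Gamma}{2\pi}\int_0^\infty\frac{\sin\varepsilon s}{\sinh(\Gamma s/2)}\,ds ,
$$

this turns Eq. (21) into

$$
I_\eta(\tau)=\frac B2+\frac{B\Gamma}{2\pi}\int_0^\infty\frac{\operatorname{Im}K_\eta(s)}{\sinh(\Gamma s/2)}\,ds+o(1), \tag{22}
$$

$$
K_\eta(s)=\sum_{n_1\ge0,\ n_2\in\mathbb Z}(-1)^{n_1}e^{-2i\omega(n_1J+\pi n_2\xi_0)}\,e^{i\tau(s-n_1T)}\,\mathcal C_\eta(s-n_1T,\ n_1\Theta-2\pi n_2).
$$

Here $\mathcal C_\eta(s,\psi)=\int\overline{G_\eta(s',\psi')}\,G_\eta(s'+s,\psi'+\psi)\,ds'd\psi'$ is the autocorrelation of the aperture.

The term $n_1=n_2=0$ is a frequency-independent profile that contains the tunneling and the helicity shift. The other terms belong to photon orbits whose angular position returns to the aperture after $n_1$ polar periods and $n_2$ azimuthal turns. They are damped like $e^{-n_1\Gamma T/2}$, but they do not decay with $\omega$.

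In Schwarzschild-de Sitter spacetime, $J=\pi(\sqrt{\kappa_c}-|\xi_0|)$ and $\Theta=\pm2\pi$, so every winding contributes. The intrinsic edge then has no high-frequency limit. It is asymptotically periodic in $\omega$ with period $1/\sqrt{\kappa_c}$. This is the counterpart, within the image, of the oscillations of the absorption cross section [18,25].

### F. The observer of the image

In Ref. [10] the field is sampled at fixed $t$, on a plane whose coordinates are $r_Ox_\theta$ and $r_O\sin\theta_O\,x_\phi$ to first order. The image coordinates are the conjugate wave numbers divided by $\omega$. Up to orientation, they are

$$
\frac{k_\theta}{r_O},\qquad \frac{k_\phi}{r_O\sin\theta_O}.
$$

These are Bardeen's impact parameters divided by $r_O$, and Theorem 2 places the shadow at $E(k)<0$ in these variables even at finite distance. The origin is the ray with $p_\theta=p_\phi=0$. It is radial for the observer orthogonal to $t=\text{const}$, which is the ZAMO.

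If the lens is sampled instead in the rest space of the standard observer of Ref. [3], then $dt=a\sin^2\theta_O\,d\phi$ across the aperture. The factor $e^{-i\omega t}$ changes the Fourier variable $k_\phi$ into $k_\phi-a\sin^2\theta_O$. This is precisely the shift by $a\sin\theta_O/r_O$ observed in Ref. [10]. The observer is thus selected by the choice of simultaneity across the lens.

## VI. Conclusion and Outlook

The exact wave-optical image of a subextremal KdS black hole reproduces the ray-optical shadow for scalar, electromagnetic and gravitational waves. The interior is dark to all orders in $1/\omega$, for any exterior sources.

For an incoherent sky, Eqs. (17) and (18) give the intensity and the circular polarization across the edge. Equations (21) and (22) give the edge on the scale $1/\omega$. There, tunneling and interference between windings are of the same order as the spin Hall shift, so a displaced boundary curve is an incomplete description.

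The results are asymptotic, and we give no numerical error bounds at moderate frequency. Theorems 2–4 use the illumination model (S1)–(S3). Observers on the axis are not treated, and the edge formulas omit the points where the boundary meets the image axes. Extensions to these cases, and to the Plebański-Demiański family, are natural next steps.

## Appendix A: The In-solution to all orders

The radius $r$ is an even analytic function of $y$ at the horizon. Consequently $yw$ and $y^2q$ are smooth at $y=0$, with values $w_0=2P(r_+)/\Delta_r'(r_+)>0$ and $\tfrac14-j^2$.

With $\ell=\ln y$ and $u=y^{1/2}\varphi$, Eq. (6) reads

$$
h^2\partial_\ell^2\varphi+V\varphi=0,\qquad V=y^2(Q-2ijh\,\partial_yw+h^2q)-h^2/4 .
$$

The function $V$ is smooth on $[0,y_1]$ and has the positive leading part $y^2Q$. At the horizon, $V=(w_0+ijh)^2$. The In-solution is the one that behaves as $\varphi\sim y^{\,j-iw_0/h}$.

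Define the WKB iteration

$$
\pi_0=\sqrt V,\qquad \pi_{n+1}^2=V+h^2\pi_n^{1/2}\,\partial_\ell^2\pi_n^{-1/2}.
$$

Since $\partial_\ell=y\partial_y$, induction shows that $R_n=\pi_n^2-\pi_{n+1}^2$ is $h^{2n+2}y$ times a function that is bounded with all its $y$-derivatives. The functions

$$
\varphi_\pm=\pi_n^{-1/2}\exp\Big(\pm\frac ih\int\pi_n\,d\ell\Big)
$$

solve the equation with $V+R_n$ in place of $V$ exactly. Setting $\varphi=\varphi_-\upsilon$, variation of constants gives

$$
\upsilon(\ell)=1+\int_{-\infty}^\ell\frac{\exp\big(\frac{2i}h\int_{\ell'}^\ell\pi_n\big)-1}{2ih\,\pi_n(\ell')}\,R_n(\ell')\,\upsilon(\ell')\,d\ell' .
$$

We have $\operatorname{Im}\pi_n=jh+O(hy)$ with $j\ge0$, so the exponential is uniformly bounded. The Volterra series therefore converges, with $\upsilon=1+O(h^{2n+1}y)$ and $\partial_\ell\upsilon=O(h^{2n}y)$.

This solution has the required behavior at the horizon. Since $n$ is arbitrary and $\pi_n=y\sqrt Q+O(h)$ with all derivatives, Lemma 3(a) follows.

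## Appendix B: Passage through the barrier top

Let $v$ solve Eq. (12) on $[y_1,y_O]$, with $v^+/v^-=O(h)$ at $y_1$. To prove uniformity, it suffices to consider sequences $h\to0$ along which $(\xi,\kappa)$ converges and $E/h$ has a limit in $[-\infty,\infty]$.

In this appendix, $x=y-y(r_p)$. By Sec. II,

$$
Q=-E+\tfrac14\Gamma^2x^2+O(x^3),\qquad Q+E\ge cx^2,\qquad |\partial_yQ|\le C|x| .
$$

On a subinterval where $Q\ge c'(x^2+L^2h)$, both $h|\partial_yQ|Q^{-3/2}$ and the error-control integral

$$
h\int\Big(\big|Q^{-1/4}\partial_y^2Q^{-1/4}\big|+|\tilde q|\,Q^{-1/2}\Big)dy
$$

are $O(L^{-2})$. By the Liouville-Green theorem ([21], Ch. 6), the amplitudes $Q^{1/4}|v^\pm|$ are then constant on that subinterval, up to $O(L^{-2})$ times their sum. There are three cases.

**(i) $E/h\to-\infty$.** The estimate applies on the whole interval with $L^2=|E|/h$. Thus $v^+/v^-\to0$ at $y_O$.

**(ii) $E/h\to\varepsilon\in\mathbb R$.** The estimate applies on $|x|\ge L\sqrt h$ for any large fixed $L$. In between, with $X=x/\sqrt h$, the equation converges to Weber's equation

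$$
\partial_X^2v+(\tfrac14\Gamma^2X^2-\varepsilon)v=0 .
$$

The solution of this equation that is purely left-moving as $X\to-\infty$ has reflection probability $F(\varepsilon)$ [23]. Letting first $h\to0$ and then $L\to\infty$ gives $|v^+/v^-|^2\to F(\varepsilon)$ at $y_O$.

**(iii) $E/h\to+\infty$.** Put $X=x/\sqrt E$ and $\tilde h=h/E$. Outside a fixed bounded range of $X$, the estimate applies with $L^2=1/\tilde h$. Inside that range,

$$
\tilde h^2\partial_X^2v+(Q/E+\tilde h^2E\tilde q)v=0 ,
$$

where $Q/E$ converges smoothly to a function that has two simple zeros and is negative between them.

Airy approximations hold at both zeros with relative error $O(\tilde h)$, also for complex $\tilde q$ ([21], Ch. 11, Sec. 3). At the left zero, the traveling wave contains the solution that grows into the barrier with a coefficient of order one. At the right zero, this component dominates exponentially, and it continues as a standing wave. Hence $|v^+/v^-|\to1$ at $y_O$.

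In each case $|v^+/v^-|^2-F(E/h)\to0$, as claimed.
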